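\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bl}{\bar\ell}
\newcommand{\bH}{\bar H}
\newcommand{\bm}{\overline{m}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The Davidson--Ibarra Bound for an Arbitrary Decaying Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper bound on the CP asymmetry in right-handed neutrino decays is the reason why leptogenesis needs high temperatures. Bounds of this kind have so far been derived one model at a time. I derive one for the decays of any particle into Standard Model states, whatever its spin, charges and couplings, provided that all other $B-L$ violation is described by the neutrino mass operator. If the final states contain at most three lepton or Higgs doublets, the best possible bound is the two-body one, which is $3Mm/(16\pi v^2)$ for hierarchical neutrinos. With $n$ doublets the asymmetry is at most $\sqrt{n(n+2)/8}$ times larger. With $n_\ell$ leptons and any number of Higgs bosons it is at most $4n_\ell$ times larger. Some dependence on multiplicity is unavoidable: four-body decays can exceed the two-body bound if neutrinos are quasi-degenerate, and for every neutrino spectrum it can be exceeded by a factor that grows as $n_\ell^{2/3}$.
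\end{abstract}

\noindent Table of Contents
\begin{enumerate}
\item Introduction
\item The Asymmetry
\item Bounds on the Asymmetry
\item Non-standard Final States
\item Reheating Temperature
\item Concluding Remarks and Open Questions
\end{enumerate}

\section{Introduction}

Leptogenesis~\cite{FY} connects the baryon asymmetry of the Universe to neutrino masses. For strongly hierarchical right-handed neutrinos the connection takes the form of the Davidson--Ibarra (DI) bound~\cite{DI} (see also Refs.~\cite{BCST,HMY}) on the asymmetry in the decays of the lightest one, $N_1$,
\begin{equation}
|\epsilon_1|\le\frac{3}{16\pi}\frac{M_1(m_3-m_1)}{v^2}\;,\qquad v=174~\mbox{GeV}\;.
\end{equation}
As reviewed in Chen's lectures~\cite{Chen}, it requires $M_1\gtrsim2\times10^9$~GeV if $N_1$ is produced thermally, which leads to the gravitino problem. If $N_1$ is produced in inflaton decays, a reheating temperature $T_R\gtrsim10^6$~GeV is still needed~\cite{Asaka}. It is natural to ask whether these scales could be lowered by using a different particle or different decay modes. In this paper I answer this question when the decaying particle is much lighter than all other new states.

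The paper is organized as follows. The rest of this section describes earlier work and states the results. In Sec.~\ref{sec:asym} the asymmetry is written as the expectation value of an operator that does not depend on the decaying particle. This operator is bounded in Sec.~\ref{sec:bounds}, and Sec.~\ref{sec:nonst} gives decays that exceed the two-body bound. The cosmological consequences follow in Sec.~\ref{sec:reh}, and Sec.~\ref{sec:concl} lists what remains open.

\subsection{Known Extensions of the Bound}

Let $m$ be the largest light neutrino mass and $\bm=(m_1^2+m_2^2+m_3^2)^{1/2}$. If the states heavier than $N_1$ are arbitrary, the DI bound holds with $m_3-m_1$ replaced by $m$~\cite{HS,AK}. For a fermion triplet the asymmetry is three times smaller~\cite{HLNPS}. For a scalar triplet of mass $M$ the bound is $M\bm\sqrt{B_LB_H}/(4\pi v^2)$, where $B_{L}$ and $B_H$ are the branching ratios into leptons and Higgs bosons~\cite{HRS}. All of these concern two-body decays of a seesaw mediator.

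Leptogenesis from the direct decay of the inflaton to light particles was studied in Ref.~\cite{Dent}. The work closest to mine is that of Cl\'ery, Ibarra and Yonar~\cite{CIY}. They consider a scalar of mass $M<M_1$ that decays to $\ell H\ell H$ through virtual right-handed neutrinos, and bound its rate asymmetry by $M/(20M_1)$ times the DI value at mass $M$. Each of these results follows from the loop diagrams of one model. To my knowledge no bound has been given that is independent of the decaying particle and of its final states.

\subsection{Assumptions and Results}

Consider a multiplet $X$ of mass $M\gg v$, with any spin and gauge charges, that decays in vacuum to Standard Model (SM) particles. I make three assumptions.
\begin{enumerate}
\item $X$ is narrow, and its decay amplitudes are taken to first order in the couplings that cause the decay. These couplings are otherwise arbitrary.
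\item All other new states are much heavier than $X$. Among SM particles, $B-L$ is then violated only by the operator~\cite{Weinberg}
\begin{equation}\label{eq:W}
\mathcal L_5=-\frac{m_{\alpha\beta}}{2v^2}\,(\ell_\alpha\cdot H)(\ell_\beta\cdot H)+h.c.\;,
\end{equation}
which is treated to first order. Here $m_{\alpha\beta}$ is the neutrino mass matrix at the scale $M$.
\item SM particles are massless, and radiative corrections from SM couplings are neglected.
\end{enumerate}
Exchange of $X$ itself, including its contribution to $m_{\alpha\beta}$, is of higher order under the first assumption. For the seesaw mediators it is known to drop out of the one-loop asymmetry.

Let $\epsilon$ be the mean value of $L-B$ produced per decay, averaged over the states of $X$ and $\bar X$. Define
\begin{equation}
\gamma=\frac1{16\pi v^2}\;,\qquad c=\gamma\max(3m,\,2\bm)\;,\qquad \epsilon_0=cM\;.
\end{equation}
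If the lightest neutrino mass is below about $0.02$~eV, then $\epsilon_0=3Mm/(16\pi v^2)$ for either ordering.

I call any of the particles $\ell,\bl,H,\bH$ a doublet. Suppose that each final state contains at most $n$ doublets, of which at most $n_\ell$ are $\ell$ or $\bl$. Quarks, gauge bosons and singlet leptons are not counted, and their number is unrestricted. I will show that
\begin{align}
|\epsilon|&\le\epsilon_0\qquad\mbox{for } n\le3\;,\label{eq:R1}\\
|\epsilon|&\le\sqrt{n(n+2)/8}\;\epsilon_0\;,\label{eq:R2}\\
|\epsilon|&\le\Bigl[\tfrac{4}{\sqrt3}\,n_\ell+\sqrt{2n_\ell(n_\ell-1)}\Bigr]\epsilon_0\le4n_\ell\,\epsilon_0\;.\label{eq:R3}
\end{align}
The constant in Eq.~\eqref{eq:R1} cannot be lowered, and three is the largest $n$ for which that equation holds for all neutrino spectra. Moreover, for $n_\ell=K(K+1)(K+2)/3$ with $K=1,2,\dots$, the supremum over all $X$ obeys
\begin{equation}\label{eq:R4}
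\sup|\epsilon|\ge\frac{2K(K+2)}{9}\;\frac{3Mm}{16\pi v^2}\;.
\end{equation}
The first factor approaches $0.46\,n_\ell^{2/3}$ at large $K$. No bound independent of multiplicity therefore exists.

\section{The Asymmetry}\label{sec:asym}

\subsection{CPT and Unitarity}\label{sec:cpt}

To first order in its couplings, each state $X_a$ at rest decays into a state $|\psi_a\rangle$ of the light theory with invariant mass $M$. Let $\rho\propto\sum_a|\psi_a\rangle\langle\psi_a|$, with $\Tr\rho=1$. The sum runs over spin, gauge components and antiparticles. The CPT operator $\Theta$ preserves the interaction and maps the space of the $X_a$ to itself, so $\Theta\rho\Theta^{-1}=\rho$.

Let $Q_{\rm in}$ and $Q_{\rm out}$ count $L-B$ among incoming and outgoing particles. CPT reverses charges and exchanges in and out states, so $\Theta Q_{\rm out}\Theta^{-1}=-Q_{\rm in}$. Hence $\epsilon=\Tr\rho\,Q_{\rm out}=-\Tr\rho\,Q_{\rm in}$. Averaging the two expressions and writing $Q=Q_{\rm in}$ gives
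\begin{equation}\label{eq:exact}
\epsilon=\tfrac12\,\Tr\,\rho\,(S^\dagger QS-Q)\;,
\end{equation}
where $S$ is the $S$-matrix of the light theory. This is a form of Watson's theorem~\cite{Watson}. When $S$ conserves $Q$ it reduces to the Nanopoulos--Weinberg theorem~\cite{NW}.

SM interactions commute with $Q$. At the order considered I can thus put $S=1+i(\T_++\T_-)$, where $\T_+$ and $\T_-=\T_+^\dagger$ are the tree amplitudes from Eq.~\eqref{eq:W} that raise and lower $Q$ by two units. Then
\begin{equation}\label{eq:D}
\epsilon=\Tr\,\rho D\;,\qquad D=i(\T_+-\T_-)\;.
\end{equation}
All the dependence on $X$ is in $\rho$. It is therefore enough to bound $\langle\Psi|D|\Psi\rangle$ for normalized states of invariant mass $M$.

Conversely, every such expectation value can be reached. The operator $D$ commutes with rotations and global gauge transformations, so some irreducible component of $\Psi$ gives a value at least as large as $\Psi$ does. Take $X$ in that representation. Polynomials in the momentum spinors are dense on the compact phase space, and $D$ is bounded there. The decay amplitude can thus be approximated by local couplings. Since $D$ is even under CPT, $\bar X$ gives the same contribution as $X$. (If the multiplet is neutral, a soft charged spectator keeps $X$ distinct from $\bar X$.) Statements about attainability below refer to such effective couplings.

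\subsection{Two-body Rescattering}

For massless particles, $1\leftrightarrow3$ transitions have no phase space. Hence $\T_+$ consists of the three processes
\begin{equation}
\mbox{(a)}\;\;\bl\bH\to\ell H\;,\qquad
\mbox{(b)}\;\;\bH\bH\to\ell\ell\;,\qquad
\mbox{(c)}\;\;\bl\bl\to HH\;,
\end{equation}
with all other particles as spectators. Up to a phase, each has the amplitude
\begin{equation}\label{eq:amp}
\frac{m_{\alpha\beta}}{v^2}\,(e_{ac}e_{bd}+e_{ad}e_{bc})\,\langle pp'\rangle\;.
\end{equation}
Here $e_{ab}$ is the antisymmetric tensor, $a,b$ are the lepton isospin indices and $c,d$ those of the Higgs bosons. The spinor product of the lepton momenta satisfies $|\langle pp'\rangle|^2=2p\cdot p'$.

I need the singular values $\tau$ of these amplitudes as operators on two-body phase space, at fixed squared mass $s$ of the pair. The same partial waves determine the unitarity limit on the seesaw scale~\cite{MNW}.

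In process (a) the measure is $(8\pi)^{-1}d\Omega/4\pi$, and $\langle pp'\rangle=\sqrt s\,\xi^Te\,\xi'$ with unit spinors $\xi,\xi'$. The angular average of $\xi\xi^\dagger$ is one half of the unit matrix. This kernel therefore has two singular values $\sqrt s/2$, belonging to $J=1/2$. The first isospin term in Eq.~\eqref{eq:amp} is twice the projector on the singlet. The second is an orthogonal map that leaves the singlet fixed. Thus
\begin{equation}\label{eq:ta}
\tau=3\gamma m_i\sqrt s\quad(I=0)\;,\qquad \tau=\gamma m_i\sqrt s\quad(I=1)\;.
\end{equation}
In processes (b) and (c) the particles are identical, and the total measure is $1/16\pi$. Only $J=0$ and $I=1$ contribute. The isospin factor is $2$, the flavor tensor has norm $\bm$, and $|\langle pp'\rangle|=\sqrt s$. Thus
\begin{equation}\label{eq:tb}
\tau=2\gamma\bm\sqrt s\;.
\end{equation}
For a two-body decay, Eq.~\eqref{eq:D} gives $|\epsilon|\le\tau$ at $s=M^2$. Eqs.~\eqref{eq:ta} and \eqref{eq:tb} then reproduce the known maxima for the singlet, the fermion triplet and the scalar triplet with $B_L=B_H=1/2$, which checks the normalization. They also show that no other particle acquires an asymmetry from two-body decays at this order.

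To treat general final states, call $\ell$ and $H$ \emph{positive}, and $\bl$ and $\bH$ \emph{negative}. Each of the three processes turns two negative particles into two positive ones. Using the singular value decomposition,
\begin{equation}\label{eq:svd}
\T_+=\sum_r\tau_r\,A_r^\dagger B_r\;,\qquad 0\le\tau_r\le c\sqrt{s_r}\;.
\end{equation}
The $A_r$ annihilate orthonormal pair states of positive particles, and the $B_r$ do the same for negative particles. The label $r$ includes the total momentum of the pair, whose square is $s_r$.

For any function $F\ge0$, the operator $\sum_rF(s_r)A_r^\dagger A_r$ is a sum over positive pairs of $F(s_{ij})$ times a projector that commutes with $s_{ij}=(p_i+p_j)^2$. Therefore
\begin{equation}\label{eq:pairs}
\sum_rF(s_r)A_r^\dagger A_r\le\sum_{\rm positive\ pairs}F(s_{ij})\;,
\end{equation}
and likewise for the $B_r$. Finally, let $M_\pm$ be the invariant masses of the positive and negative particles. As the particles are massless,
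\begin{equation}\label{eq:mass}
\sum_{\rm positive\ pairs}s_{ij}=M_+^2\;,\qquad
\sum_{\rm negative\ pairs}s_{ij}=M_-^2\;,\qquad M_++M_-\le M\;.
\end{equation}

\section{Bounds on the Asymmetry}\label{sec:bounds}

The operator $D$ conserves the number of doublets, so each value of $n$ can be treated separately. It changes the number $n_+$ of positive doublets by two.

\subsection{Up to Three Doublets}\label{sec:three}

Let $\Psi$ contain no positive particles. Then neither does $B_r\Psi$, and $A_rA_{r'}^\dagger$ acts on it as $\delta_{rr'}$. No exchange terms arise, and Eqs.~\eqref{eq:svd}--\eqref{eq:mass} give
\begin{equation}\label{eq:pure}
\|\T_+\Psi\|^2=\sum_r\tau_r^2\,\|B_r\Psi\|^2\le c^2\langle\Psi|M_-^2|\Psi\rangle\le\epsilon_0^2\,\|\Psi\|^2\;.
\end{equation}
The same holds for $\T_-$ on a state with no negative particles. Since an operator and its adjoint have equal norms, the blocks $0\to2$ and $n-2\to n$ of $\T_+$ both have norm at most $\epsilon_0$.

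For $n<2$, $D$ vanishes. For $n=2$ the only block is $0\to2$. For $n=3$ there are two blocks, $0\to2$ and $1\to3$, and they connect disjoint sets of states. In each case $D$ is a direct sum of off-diagonal $2\times2$ block matrices with norm at most $\epsilon_0$. This proves Eq.~\eqref{eq:R1}. The bound is attained for $n=2$, by a singlet fermion or by a scalar triplet.

For $n=4$ with $n_+$ even, the blocks $0\to2$ and $2\to4$ are both covered by Eq.~\eqref{eq:pure}. They share the middle sector, so
\begin{equation}\label{eq:sqrt2}
|\epsilon|\le\sqrt2\,\epsilon_0\;.
\end{equation}
For a state of four doublets with hypercharge $Y$ one has $n_+=2+L+Y$. Eq.~\eqref{eq:sqrt2} thus applies to all decays of a gauge singlet boson into four doublets, including those of Ref.~\cite{CIY}.

\subsection{Any Number of Doublets}\label{sec:anyn}

Write $\Psi=\sum_k\Psi_k$, where $\Psi_k$ has $n_+=k$, and let $\langle M_\pm\rangle_k=\langle\Psi_k|M_\pm|\Psi_k\rangle$. The Cauchy--Schwarz inequality gives
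\begin{equation}
|\langle\Psi_{k+2}|\T_+|\Psi_k\rangle|^2\le\sum_r\tau_r\|A_r\Psi_{k+2}\|^2\;\sum_r\tau_r\|B_r\Psi_k\|^2\;.
\end{equation}
For a set of $j$ particles, the sum of $\sqrt{s}$ over all pairs is at most $\binom j2^{1/2}$ times their invariant mass. By Eq.~\eqref{eq:pairs}, the right-hand side is therefore at most
\begin{equation}
c^2\left[\binom{k+2}2\binom{n-k}2\right]^{1/2}\langle M_+\rangle_{k+2}\,\langle M_-\rangle_k\;.
\end{equation}
The function $x(x-1)/2$ is log-concave for $x>1$, and the two upper arguments add up to $n+2$. The square root is thus at most $n(n+2)/8$. Using $2\sqrt{xy}\le x+y$,
\begin{equation}
|\langle\Psi|D|\Psi\rangle|\le c\,\sqrt{\frac{n(n+2)}8}\;\sum_k\bigl[\langle M_+\rangle_{k+2}+\langle M_-\rangle_k\bigr]\;.
\end{equation}
By Eq.~\eqref{eq:mass} the sum is at most $M$, which proves Eq.~\eqref{eq:R2}.

\subsection{Any Number of Higgs Bosons}

A bound that does not depend on the number of Higgs bosons follows because rescattering takes place only in the lowest partial wave. Write $\T_+=\T_a+\T_b+\T_c$ according to the three processes.

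Consider an $\ell H$ pair with $J=1/2$. In its rest frame, the angular density of any such state is $1+\mathbf a\cdot\hat{\mathbf k}$ with $|\mathbf a|\le1$. The square of this density has angular average at most $4/3$. In the rest frame of $X$, the Higgs energy is $E_H=\frac12\sqrt s\,(\cosh\eta+\sinh\eta\cos\theta)$, where $\eta$ is the rapidity of the pair. The angular average of $E_H^{-2}$ equals $4/s$ for every $\eta$. By the Cauchy--Schwarz inequality, the projector $P$ on $J=1/2$ then obeys $PE_H^{-1}P\le4/\sqrt{3s}$. The operators $PE_H^{-1}P$ and $E_H^{-1/2}PE_H^{-1/2}$ have the same norm, so
\begin{equation}
\sqrt s\,P\le\frac4{\sqrt3}\,E_H\;.
\end{equation}
The same is true for $\bl\bH$ pairs. Sum this inequality over pairs. Each Higgs boson belongs to at most $n_\ell$ of them, and the Higgs energies add up to at most $M$. Hence
\begin{equation}\label{eq:Ta}
2|\langle\T_a\rangle|\le\sum_{r\in(a)}\tau_r\,\langle A_r^\dagger A_r+B_r^\dagger B_r\rangle\le\frac4{\sqrt3}\,n_\ell\,\epsilon_0\;.
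\end{equation}

In processes (b) and (c), one of the two pairs consists of leptons and the other of Higgs bosons. Apply the Cauchy--Schwarz inequality to both processes together, with the weight $\tau_r^2$ placed on the Higgs pair. The lepton side is then bounded by the number of lepton pairs. The Higgs side is bounded by $c^2$ times the sum of $s_{ij}$ over Higgs pairs, which is at most $\epsilon_0^2$. Thus
\begin{equation}\label{eq:Tb}
|\langle\T_b+\T_c\rangle|\le\sqrt{n_\ell(n_\ell-1)/2}\;\epsilon_0\;.
\end{equation}
Since $|\langle D\rangle|\le2|\langle\T_+\rangle|$, Eqs.~\eqref{eq:Ta} and \eqref{eq:Tb} prove Eq.~\eqref{eq:R3}.

\subsection{Flavor Effects}

Suppose that washout multiplies the asymmetry in flavor $\alpha$ by a factor $w_\alpha$ with $|w_\alpha|\le1$. The relevant charge is then $\sum_\alpha w_\alpha(L_\alpha-B/3)$, which SM interactions also conserve. Eq.~\eqref{eq:D} holds for this charge with $m_{\alpha\beta}$ replaced by $\frac12(w_\alpha+w_\beta)m_{\alpha\beta}$. This replacement increases neither $m$ nor $\bm$. Eqs.~\eqref{eq:R1}--\eqref{eq:R3} therefore apply to the weighted asymmetry, and in particular to each flavor separately.

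\section{Non-standard Final States}\label{sec:nonst}

\subsection{Contact Decays}\label{sec:contact}

Let $\Psi_0$ be the normalized state of $n\ge4$ particles $\bH^0$ whose wave function is constant on phase space. Define $\Psi_1=\T_+\Psi_0$ and $\Psi_2=\T_+\Psi_1$. All three wave functions are polynomials, so they can be produced by local couplings of a scalar with isospin $n/2$. Put $c_b=2\gamma\bm$ and $\hat m_{\alpha\beta}=m_{\alpha\beta}/\bm$.

Every pair in $\Psi_0$ has $J=0$ and $I=1$. Eq.~\eqref{eq:pure} then gives $\|\Psi_1\|=c_bM$. Up to a phase, converting the pair $ij$ into neutrinos multiplies the wave function by $c_b\hat m_{ij}\langle ij\rangle$, where $\hat m_{ij}$ carries the flavor indices of particles $i$ and $j$. Hence $\Psi_2$ is a sum of $\binom n4$ orthogonal terms of the form
\begin{equation}
2c_b^2\bigl[\hat m_{12}\hat m_{34}\langle12\rangle\langle34\rangle-\hat m_{13}\hat m_{24}\langle13\rangle\langle24\rangle+\hat m_{14}\hat m_{23}\langle14\rangle\langle23\rangle\bigr]\;.
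\end{equation}
The three signed spinor structures have equal norms, and they add up to zero by the Schouten identity. Their normalized overlaps are therefore $-1/2$. The flavor structures have overlaps $R=\sum_im_i^4/\bm^4$. The bracket thus has squared norm $3(1-R)\,\overline{s_{12}s_{34}}$, where the bar denotes the phase space average.

To find this average, draw $n$ independent massless momenta with weight $e^{-E}d^3p/E$, as in Ref.~\cite{RAMBO}. At fixed total momentum they fill phase space uniformly. The total momentum $q$ has density proportional to $(q^2)^{n-2}e^{-q^0}$, so the mean of $(q^2)^2$ is $16n^2(n^2-1)$. By independence, the mean of $s_{12}s_{34}$ is $8^2$. The ratio gives $\overline{s_{12}s_{34}}=4M^4/[n^2(n^2-1)]$.

On the span of $\Psi_0,\Psi_1,\Psi_2$, the matrix of $D$ is tridiagonal with zero diagonal. Its nonzero entries have moduli $\|\Psi_1\|$ and $\|\Psi_2\|/\|\Psi_1\|$, and its largest eigenvalue is
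\begin{equation}\label{eq:contact}
\epsilon=2\gamma\bm M\left[1+2(1-R)\frac{(n-2)(n-3)}{n(n+1)}\right]^{1/2}\;.
\end{equation}
If $2\bm\ge3m$, as for quasi-degenerate neutrinos, the prefactor is $\epsilon_0$ and $R<1$. Eq.~\eqref{eq:R1} then fails at $n=4$. For an inverted hierarchy, $\bm^2\simeq2m^2$ and $R\simeq1/2$. Taking $n=5$ gives $\epsilon^2\simeq9.6\,(\gamma mM)^2$, which again exceeds $\epsilon_0^2=9\,(\gamma mM)^2$.

The same construction gives a simple example with a real singlet $\phi$, which could be the inflaton. Let $\Phi$ be the normalized $HH\bH\bH$ state produced by $\phi(H^\dagger H)^2$. The states $\T_\pm\Phi$ are those produced by $\phi\,m_{\alpha\beta}(\ell_\alpha\cdot H)(\ell_\beta\cdot H)$ and its conjugate. Since $\overline{s_{12}}=M^2/6$, each has norm $c_bM/\sqrt6$. The largest eigenvalue of $D$ on the span of these three states is
\begin{equation}\label{eq:singlet}
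\epsilon=\frac2{\sqrt3}\,\gamma\bm M\;,
\end{equation}
which is about $0.4\,\epsilon_0$ for a normal hierarchy. The eigenvalue is simple, so its eigenvector can be chosen CPT invariant, as a real field requires. The suppression by $M/M_1$ found in Ref.~\cite{CIY} is therefore particular to that model. It is absent when lepton number conserving four-body decays compete with the violating ones and the phases are favorable.

\subsection{Many Leptons and Many Higgs Bosons}

I now show that the two-body bound can be exceeded by an arbitrary factor for any neutrino spectrum. The idea is to let many soft Higgs bosons act as a background on which a filled set of neutrino levels rescatters coherently.

Put $n_H$ bosons in the state $(|H^0\rangle+|\bH^0\rangle)/\sqrt2$, with momentum wave function $\varphi(k)=4\pi e^{-|\mathbf k|}$. This function is normalized with respect to $\widetilde{dk}=d^3k/[(2\pi)^32|\mathbf k|]$, and its mean energy is one in the units chosen. Let all leptons be neutrinos or antineutrinos of mass eigenvalue $m$. Their total number is fixed, so only process (a) contributes to $\langle D\rangle$.

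By Eq.~\eqref{eq:amp}, the amplitude for $\bar\nu\bH^0\to\nu H^0$ is $2m\langle pp'\rangle/v^2$. Averaging over the bosons leaves a one-body operator on the leptons, with kernel $n_H\,m\,\langle pp'\rangle\,G(p-p')/v^2$. Here, for spacelike $q$,
\begin{align}
G(q)&=\int\widetilde{dk}\,\widetilde{dk'}\,(2\pi)^4\delta^4(q+k-k')\,\varphi(k)\varphi(k')\nonumber\\
&=\frac{\pi e^{-|\mathbf q|}}{|\mathbf q|}=\int d^3x\,\frac{e^{-i\mathbf q\cdot\mathbf x}}{2\pi(1+\mathbf x^2)}\;.
\end{align}
The integral is done by using $|\mathbf k|\pm|\mathbf k'|$ as variables. The result does not depend on $q^0$, so it acts as a static potential.

Represent the wave functions of $\bar\nu$ and $\nu$ as two-component spinors on $\mathbb R^3$, in the ranges of the projectors $\Pi_\pm=(1\pm\boldsymbol\sigma\cdot\hat{\mathbf p})/2$. With this normalization, $\langle pp'\rangle$ becomes the overlap of the two helicity spinors. Because $\Pi_-\Pi_+=0$, a constant can be subtracted from the potential. The one-body operator is then
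\begin{equation}\label{eq:K}
4\gamma m\,n_H\;\Pi_-\cos\chi\;\Pi_+\;,\qquad \cos\chi=\frac{1-\mathbf x^2}{1+\mathbf x^2}\;.
\end{equation}
Operators of this type are familiar from Connes's quantized calculus~\cite{Connes}. The matrix elements needed here can be found exactly.

The angle $\chi$ is the polar angle on the unit three-sphere under stereographic projection. I use two standard facts. First, conformal invariance of the massless Dirac equation gives a unitary map from spinors on $\mathbb R^3$ to spinors on $S^3$. It commutes with multiplication by functions, and it takes $\Pi_\pm$ to the positive and negative spectral projectors of the Dirac operator on $S^3$. This expresses the equality of the conformal vacua of Minkowski space and the Einstein universe~\cite{BD}.

Second, the eigenvalues on $S^3$ are $\pm\omega$ with $\omega=l+3/2$ and $l=0,1,\dots$~\cite{CH}. For each sign, level $l$ contains one multiplet of angular momentum $\kappa-1/2$, with $2\kappa$ states, for each $\kappa=1,\dots,l+1$. The radial functions, regular at both poles, obey
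\begin{equation}
f'+\frac{\kappa}{\sin\chi}f=\omega g\;,\qquad -g'+\frac\kappa{\sin\chi}g=\omega f\;,\qquad\int_0^\pi(f^2+g^2)\,d\chi=1\;.
\end{equation}

The pair $(f,-g)$ solves these equations with $-\omega$. The matrix element of $\cos\chi$ between the two solutions is $\mu=\int\cos\chi\,(f^2-g^2)\,d\chi$. The radial equations imply
\begin{equation}
(f^2-g^2)'=4\omega fg-\frac{2\kappa}{\sin\chi}(f^2+g^2)\;,\qquad (fg)'=-\omega(f^2-g^2)\;.
\end{equation}
Multiply the first by $\sin\chi$ and the second by $\cos\chi$, and integrate by parts. With $Z=\int fg\sin\chi\,d\chi$, this gives $-\mu=4\omega Z-2\kappa$ and $Z=-\omega\mu$. Hence
\begin{equation}\label{eq:mu}
|\mu|=\frac{2\kappa}{4\omega^2-1}=\frac{\kappa}{2(l+1)(l+2)}\;.
\end{equation}

Each eigenspinor with eigenvalue $\omega$ defines an antineutrino state $|\bar\nu_j\rangle$, and its partner with $-\omega$ defines a neutrino state $|\nu_j\rangle$. Form a Slater determinant from $n_\ell$ of the orthonormal combinations $(|\bar\nu_j\rangle+e^{i\theta_j}|\nu_j\rangle)/\sqrt2$. Choose the phases so that all contributions to $\langle D\rangle$ are positive. Then Eq.~\eqref{eq:K} gives
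\begin{equation}
\langle D\rangle=4\gamma m\,n_H\sum_j|\mu_j|\;.
\end{equation}
The mean energy of the state is $n_H+E_\ell$. The lepton energy $E_\ell$ does not depend on $n_H$. It is finite because the spinors on $\mathbb R^3$ are smooth and, together with their derivatives, fall at least as $|\mathbf x|^{-3}$.

Suppose now that $|\epsilon|\le\lambda M$ for every $X$ with at most $n_\ell$ leptons in its final states. The operator $D$ is Poincar\'e invariant and scales linearly with mass. By the converse in Sec.~\ref{sec:cpt}, $\langle D\rangle$ is then at most $\lambda$ times the mean invariant mass, and hence at most $\lambda(n_H+E_\ell)$. Letting $n_H\to\infty$ gives
\begin{equation}\label{eq:lambda}
\lambda\ge4\gamma m\sum_j|\mu_j|\;.
\end{equation}

Level $l$ contains $(l+1)(l+2)$ states and contributes $\sum_\kappa2\kappa|\mu|=(2l+3)/6$. Filling the levels $l=0,\dots,K-1$ gives
\begin{equation}
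n_\ell=\frac{K(K+1)(K+2)}3\;,\qquad\sum_j|\mu_j|=\frac{K(K+2)}6\;,
\end{equation}
which proves Eq.~\eqref{eq:R4}. Four leptons already suffice to exceed $3\gamma mM$. The four largest values in Eq.~\eqref{eq:mu} are $\frac14,\frac14,\frac16,\frac16$, and they give a factor $10/9$. Eight leptons give $16/9$, and twenty give $10/3$.

\section{Reheating Temperature}\label{sec:reh}

Assume that $X$ decays before the sphalerons decouple, at a temperature well below the energies of its decay products. The vacuum results then apply. With the conversion factor $28/79$~\cite{Chen}, the baryon asymmetry obeys
\begin{equation}
|Y_B|\le\frac{28}{79}\,\mathcal F\,\epsilon_0\,Y_X\;.
\end{equation}
Here $Y_X$ is the number of decays per unit entropy, and $\mathcal F$ is the smallest applicable factor from Eqs.~\eqref{eq:R1}--\eqref{eq:R3} and \eqref{eq:sqrt2}. For hierarchical neutrinos, $\epsilon_0=9.9\times10^{-17}(M/\mbox{GeV})(m/0.05~\mbox{eV})$, where $m$ is the running mass.

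If $X$ dominates the energy density, the sudden decay approximation gives $Y_X=3T_R/4M$. The mass of $X$ then cancels, and the observed $Y_B=8.7\times10^{-11}$ requires
\begin{equation}\label{eq:TR}
T_R\gtrsim\frac{3.3\times10^6~\mbox{GeV}}{\mathcal F}\left(\frac{0.05~\mbox{eV}}m\right)\;.
\end{equation}
If instead $X$ is a thermal relic with $g_X$ internal states, then $Y_X\le45\zeta(3)g_X/(2\pi^4g_*)$ with $g_*=106.75$, and
\begin{equation}\label{eq:Mb}
M\gtrsim\frac{10^9~\mbox{GeV}}{g_X\,\mathcal F}\left(\frac{0.05~\mbox{eV}}m\right)\;.
\end{equation}
The scales known from right-handed neutrino decays thus apply to any particle with few-body decays. For all two- and three-body decays $\mathcal F=1$, and for four-body decays $\mathcal F\le\sqrt3$. Reaching $T_R=10^5$~GeV would require final states with about ninety doublets or more, at least nine of them leptons. On the other hand, the singlet of Eq.~\eqref{eq:singlet} comes within a factor of three of Eq.~\eqref{eq:TR} with $\mathcal F=1$, without producing any right-handed neutrino.

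\section{Concluding Remarks and Open Questions}\label{sec:concl}

The DI bound, in the form valid for an arbitrary heavy sector, is a property of the neutrino mass operator. It states how much lepton number this operator can generate by rescattering, per unit of energy released. The constant is unchanged for every decay into at most three doublets, and beyond that the asymmetry can grow at most linearly with the number of leptons.

Lowering the scale of leptogenesis substantially with few-body decays therefore requires giving up one of the assumptions made here. Known ways to do so are nearly degenerate states~\cite{Pilaftsis}, operators of dimension seven~\cite{HLNPS}, and flavor asymmetries from operators that conserve lepton number~\cite{RPR}. Asymmetries generated when the decay products scatter off the plasma~\cite{HK} are also outside the present analysis.

Several questions remain open. I have shown that the largest asymmetry grows at least as $n_\ell^{2/3}$ and at most as $n_\ell$, but I have not determined the exponent. For a normal hierarchy, I have not found the smallest $n$ at which $\epsilon_0$ is exceeded. The examples of Sec.~\ref{sec:nonst} use effective couplings, and I have not studied their ultraviolet completion or their radiative stability. Finally, the numbers in Eqs.~\eqref{eq:TR} and \eqref{eq:Mb} refer to the SM particle content. The arguments of Secs.~\ref{sec:three} and \ref{sec:anyn} use only the form of Eq.~\eqref{eq:svd}, so I expect them to extend to the supersymmetric case with a different constant $c$. That extension would be needed for a quantitative comparison with gravitino constraints.

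\end{document}
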